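# Horizon Vacuum Polarization of Quantum-Corrected and Regular Black Holes: Exact Laws and a Sharp Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the Hartle–Hawking vacuum polarization $\langle\phi^2\rangle_{\rm H}$ on the horizon of a static, spherically symmetric black hole, for a scalar field of mass $m$ and curvature coupling $\xi$. For light fields it equals an explicit functional of the metric plus a nonnegative remainder, which has an explicit bound quadratic in the deviation from Reissner–Nordström. For a massless conformal field this gives a sharp inequality, with the Candelas and Frolov values as equality cases. For the Kazakov–Solodukhin, Zhang–Lewandowski–Ma–Yang, Bonanno–Reuter and Bardeen black holes we obtain the leading response in closed form. This includes the constant in the $\xi$-slope that a recent numerical survey left undetermined, which ranges from $-13/12$ to $7/12$. For metrics with $g_{tt}g_{rr}=-1$ we also obtain the extremal limit at every mass. For $\xi\le1/6$ this limit is negative for some mass if and only if the horizon Ricci scalar is positive. Conformal coupling therefore does not remove the near-extremal sign change, and a regular core is neither necessary nor sufficient for it. The Reissner–Nordström resonance peak has height $0.033$, rather than the published $0.0424$.

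## I. Introduction

The renormalized expectation value $\langle\phi^2\rangle$ is the simplest local quantity through which a quantum field registers a deformation of a black hole. Its horizon value is known exactly in few cases. For massless fields, Candelas [1] and Frolov [2] found $\kappa/(24\pi^2r_+)$ on Schwarzschild and Reissner–Nordström (RN), and Ref. [3] treats further charged solutions. Massive fields and other backgrounds are usually handled by numerical mode sums [4,5] or by expansions in the mass [6].

Flachi [7] has recently computed $\langle\phi^2\rangle$ numerically on five quantum-corrected and regular black holes. He found that at light mass the $\xi$-dependence, measured per unit horizon curvature, agrees among them to within $\pm20\%$. He described it by a logarithm with an undetermined additive constant. Near extremality he found a sign change, which conformal coupling removed in every configuration sampled. He left open whether the regular core causes this sign change, and whether the RN resonance reaches the height predicted by Tomimatsu and Koyama (TK) [6].

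Here we replace these numerical regularities by theorems for general metrics:

- **Light fields.** Theorem 1 gives the horizon value up to $O(m)$, at any temperature, as an explicit expression plus a nonnegative quadratic remainder. It fixes the missing constant.
- **A sharp bound.** For a massless conformal field, Corollary 1 turns the Candelas–Frolov formula into an inequality valid without field equations, and identifies all cases of equality.
- **The extremal limit.** Theorems 2 and 3 give the limit at every mass and decide when it can be negative. They answer both open questions, and show that the sign change survives conformal coupling.

Several ingredients are known. Only static modes contribute at the horizon [1], and horizon mode sums comparable to our Eq. (10) appear in Refs. [5,6]. TK obtained the near-extremal RN modes by matched asymptotics. The limiting spaces ${\rm AdS}_2\times S^2$ have been studied for massless fields at equal radii [8] and at large mass [9]. Our variational principle is a radial analogue of the one used by Hermann and Humbert [10] for the constant term of a Green function. The new step is to sum it over angular momentum, where the nonlocal first-order response of a conformal field cancels identically.

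Section II specifies the geometries and Sec. III derives the horizon mode sum. Section IV evaluates that sum variationally. Section V treats light fields, Sec. VI treats the near-extremal regime, and Sec. VII concludes.

We use $G=c=\hbar=1$, write $\mathcal R$ for the Ricci scalar, and define
$$Y=8\pi^2r_+^2\langle\phi^2\rangle_{\rm H},\qquad \nu=mr_+,\qquad \rho=r^2\mathcal R,\qquad \lambda=l+\tfrac12 .$$
A subscript H denotes a horizon value. In examples $r_s=2M=1$, so the quantity ${\rm vp}_{\rm H}=16\pi^2M^2\langle\phi^2\rangle_{\rm H}$ of Ref. [7] equals $Y/(2r_+^2)$.

## II. Geometries

We consider Euclidean metrics
$$ds^2=f\,d\tau^2+\frac{dr^2}{h}+r^2d\Omega_2^2 .\tag{1}$$
The functions $f,h$ are smooth, positive for $r>r_+$, and have simple zeros at $r_+$. At infinity $f-1$ and $h-1$ are $O(r^{-\eta})$ for some $\eta>0$, and each of the first two derivatives gains a power of $1/r$. The period of $\tau$ is $\beta=1/T=2\pi/\kappa$, with $2\kappa=\sqrt{f'(r_+)h'(r_+)}$.

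We assume that the massless field is strictly stable. That is, for some $c_0>0$ and all compactly supported radial functions $\varphi$,
$$\int\big(|\nabla\varphi|^2+\xi\mathcal R\varphi^2\big)\ge c_0\int|\nabla\varphi|^2 .\tag{2}$$
This is automatic if $\xi\mathcal R\ge0$. By Hardy's inequality $\int(r-r_+)^2\varphi'^2dr\ge\frac14\int\varphi^2dr$, it also holds if
$$r^2\sqrt{fh}\ge\alpha(r-r_+)^2,\qquad \xi\rho\sqrt{f/h}\ge-v,\qquad 0\le4v<\alpha\le1 .\tag{3}$$
When $f=h$ one has $\rho=2-(r^2f)''$, so one may take $\alpha=1-\frac12\sup\rho$.

*Kazakov–Solodukhin (KS)* [11]. Here $f=h=(\sqrt{r^2-a^2}-1)/r$. With $t=r/\sqrt{r^2-a^2}$,
$$\rho=(t-1)^2(t+2)>0 .$$

*Zhang–Lewandowski–Ma–Yang (ZLMY)* [12]. Let $F=(1-1/r)[1+\zeta^2(r-1)/r^3]$. ZLMY-1 has $f=h=F$, and ZLMY-2 has $f=1-1/r$, $h=F$. Respectively,
$$\rho=\frac{2\zeta^2(2r-3)}{r^4},\qquad \rho=\frac{\zeta^2(4r^2-14r+9)}{2r^4}.$$
Both satisfy $\rho\ge-2\zeta^2$ and allow $\alpha=1$.

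*Bonanno–Reuter (BR)* [13]. Here $f=h=1-r^2/N$, with $N=r^3+\Omega r/4+9\Omega/16$. Setting $t=3-rN'/N$, which lies in $[0,1]$ in the exterior,
$$\rho=(1-f)\Big[2t(t-1)+\frac{\Omega r}{2N}\Big],\qquad -\tfrac12\le\rho\le0.16 .$$
At extremality $r_+=(\sqrt{1105}-23)/16$ and $\rho_{\rm H}=4-6r_+\simeq0.1594$.

*Bardeen* [14]. Here $f=h=1-r^2/(r^2+q^2/4)^{3/2}$. Setting $t=q^2/(4r^2+q^2)\le\frac13$,
$$\rho=3(1-f)\,t(5t-1),\qquad -\tfrac3{20}\le\rho\le\tfrac23 .$$
At extremality $\rho_{\rm H}=2/3$.

Thus (2) holds for all five geometries when $0\le\xi\le1/6$, provided $\zeta^2<3/4$. For BR and Bardeen, (3) holds uniformly up to extremality.

*Scope.* The scalar is a test field on a fixed background. We use the same Christensen subtraction [15] as Ref. [7]. A different prescription would add constant multiples of $m^2$ and $\mathcal R$, so statements about signs refer to this one.

## III. Formalism

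We first remove the difference between $f$ and $h$ by a conformal rescaling. Define
$$\frac1{\hat r}=\int_r^\infty\sqrt{\frac fh}\,\frac{dr}{r^2},\qquad \hat f=\frac{\hat r^2}{r^2}f .\tag{4}$$
The metric (1) is $(r/\hat r)^2$ times the metric $\hat f\,d\tau^2+d\hat r^2/\hat f+\hat r^2d\Omega_2^2$, which has the same $\kappa$. If $f=h$, then $\hat r=r$. Next put
$$b=\kappa\hat r_+^2,\qquad z=1+\frac{\hat r-\hat r_+}{b},\qquad D=\frac{\hat r^2\hat f}{b^2}=z^2-1+\delta(z).\tag{5}$$
Then $\delta(1)=\delta'(1)=0$, and $\delta''=-\hat r^2\hat{\mathcal R}$ is bounded, where $\hat{\mathcal R}$ is the Ricci scalar of the rescaled metric. The function $\delta$ vanishes identically exactly when the rescaled metric is RN, with squared charge of either sign. Below, primes on functions of $z$ denote $d/dz$, and unmarked $z$-integrals run over $(1,\infty)$.

Place the source of the Green function $\mathscr G$ on the bifurcation sphere, so that $\mathscr G$ is independent of $\tau$. Conformal covariance of $\Box-\mathcal R/6$ gives
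$$G(z,\theta)\equiv8\pi^2r_+\hat r_+\frac r{\hat r}\,\mathscr G=\sum_{l\ge0}(2l+1)\,u_l(z)P_l(\cos\theta),$$
where
$$-(Du_l')'+[l(l+1)+V]u_l=0,\qquad V=U-\tfrac16\delta'',\qquad U=m^2r^2+(\xi-\tfrac16)\rho .\tag{6}$$
The mode $u_l$ decays at infinity and satisfies $Du_l'\to-1$ as $z\to1$. For $\delta=U=0$ it is the Legendre function $Q_l$, and $G=1/(z-\cos\theta)$. In general we define
$$w_l=\lim_{z\to1}\,(u_l-Q_l).\tag{7}$$

The counterterm is [15,5]
$$\Delta_{\rm CD}=\frac1{8\pi^2\sigma}+\frac{m^2+(\xi-\frac16)\mathcal R}{16\pi^2}\ln\frac{e^{2\gamma_E}m^2\sigma}2-\frac{m^2}{16\pi^2}+\frac{\mathcal R_{ab}\sigma^a\sigma^b}{96\pi^2\sigma},\tag{8}$$
with $2\sigma=d^2$ the squared geodesic distance.

Consider $W=G-1/(z-\cos\theta)$. An isometry fixes the source and acts as $-1$ on its tangent space. Hence $z-\cos\theta=d^2/(2r_+^2)+O(d^4)$, and $W=O(1+|\ln d|)$ near the source. By dominated convergence, the $w_l$ are the Legendre coefficients of $W(1,\theta)$.

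We now split the points along the bifurcation sphere. It is totally geodesic, so $d=r_+\theta$. There $r_+^2\mathcal R_{\hat\theta\hat\theta}=1-r_+h'(r_+)$, and (8) gives
$$W(1,\theta)=Y-\frac{r_+h'(r_+)}6-\frac{\nu^2}2+U_{\rm H}\Big(\gamma_E+\ln\frac{\nu\theta}2\Big)+o(1).\tag{9}$$
Add to this $U_{\rm H}$ times
$$\sum_l\frac{P_l(\cos\theta)}{l+1}=\ln\Big(1+\frac1{\sin(\theta/2)}\Big).$$
The result is continuous on the sphere, so its value at $\theta=0$ is the Abel sum of its Legendre series. Let $\psi$ be the digamma function. Using $\sum_l[\psi'(l+1)-1/(l+1)]=1$, we obtain
$$\begin{aligned}Y&=\frac{r_+h'(r_+)}6+\frac{\nu^2}2-U_{\rm H}(1+\gamma_E+\ln\nu)+\sum_{l\ge0}t_l,\\ t_l&=(2l+1)w_l+U_{\rm H}\,\psi'(l+1).\end{aligned}\tag{10}$$
Lemma 2 below shows that the series converges absolutely.

Finally, the conformal transformation law of the Ricci scalar, evaluated at the horizon, reads
$$\frac{r_+h'(r_+)}6=\frac{\kappa\hat r_+}3-\frac{\rho_{\rm H}+\delta''(1)}{36}.\tag{11}$$

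## IV. Variational evaluation of the mode sum

Define
$$\|\varphi\|_l^2=\int\big[(z^2-1)\varphi'^2+l(l+1)\varphi^2\big]dz,\qquad B[\varphi,\chi]=\int\big[\delta\,\varphi'\chi'+V\varphi\chi\big]dz,$$
and $E_l[\varphi]=\|\varphi\|_l^2+B[\varphi,\varphi]$. Let $\mathcal H$ be the completion of $C_c^\infty[1,\infty)$ in $\|\cdot\|_l$, with inner product $\langle\cdot,\cdot\rangle_l$. Hardy's inequality and stability give
$$\|\varphi\|_l^2\ge\lambda^2\!\int\varphi^2dz,\qquad E_l[\varphi]\ge c_*\|\varphi\|_l^2 ,\tag{12}$$
with $c_*>0$ independent of $l$ and $m$. To see the second inequality, note that at $l=m=0$, $E_l[\varphi]$ is a constant multiple of the left side of (2) evaluated on $\hat r\varphi/r$. The two Dirichlet norms are equivalent by Hardy's inequality. For $f=h$, condition (3) with $\alpha=1-\frac12\sup\rho$ allows $c_*=\alpha-4v$.

**Lemma 1.** *For $\tilde u\in Q_l+\mathcal H$ with $m^2\int r^2\tilde u^2dz<\infty$,*
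$$\mathcal F_l[\tilde u]\equiv-B[\tilde u,\tilde u]-\|\tilde u-Q_l\|_l^2=w_l-E_l[\tilde u-u_l].\tag{13}$$
*In particular $w_l=\max\mathcal F_l$.*

*Proof.* Put $y=u_l-Q_l$. Near $z=1$ we have $y=w_l+O((z-1)\ln(z-1))$ and $y'=O(\ln(z-1))$. Equation (6) becomes
$$-((z^2-1)y')'+l(l+1)y=(\delta u_l')'-Vu_l ,$$
which is the Euler–Lagrange equation of $\mathcal F_l$. Multiply it by $u_l=Q_l+y$ and integrate by parts. The boundary terms vanish, and
$$\langle y,Q_l\rangle_l+\|y\|_l^2+B[u_l,u_l]=0 .$$
Since $(z^2-1)Q_l'\to-1$, another integration by parts gives $\langle y,Q_l\rangle_l=y(1)=w_l$. Hence $\mathcal F_l[u_l]=w_l$. Expanding the quadratic functional about its stationary point gives (13). ∎

It follows that $w_l$ decreases when $\delta$ or $V$ increases pointwise, and that $w_l$ is convex in $m^2$. If $m=0$ or $l\ge1$, we may take $\tilde u=Q_l$:
$$w_l=-B[Q_l,Q_l]+n_l,\qquad n_l=E_l[u_l-Q_l]=\sup_\varphi\frac{B[Q_l,\varphi]^2}{E_l[\varphi]}\ge0 .\tag{14}$$
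By (12) and the Cauchy–Schwarz inequality,
$$\sqrt{c_*n_l}\le\Big(\int\frac{\delta^2Q_l'^2}{z^2-1}dz\Big)^{1/2}+\frac1\lambda\Big(\int V^2Q_l^2dz\Big)^{1/2}.\tag{15}$$

*A solvable case.* Suppose $U$ is constant and $\delta=(k-1)(z-1)^2$ with $k>0$. Then $u_l=Q_{s_l-1/2}(1+k(z-1))$, and
$$w_l=\psi(l+1)-\psi(\tfrac12+s_l)-\tfrac12\ln k,\qquad s_l^2+\tfrac1{12}=\frac{\lambda^2+\frac1{12}+U}{k}.\tag{16}$$
By (14) and (15), the first variation of $w_l$ at $k=1$, $U=0$ is $-B[Q_l,Q_l]$. Differentiating (16) therefore yields
$$(2l+1)\int Q_l^2dz=\psi'(l+1),$$
$$\beta_l\equiv(2l+1)\int\big[(z-1)^2Q_l'^2-\tfrac13Q_l^2\big]dz=\lambda-(\lambda^2+\tfrac1{12})\psi'(l+1)=O(\lambda^{-3}).$$
Since $\lambda^2+\frac1{12}=\frac13[(l+1)^3-l^3]$, summation by parts gives
$$\sum_{l<n}\beta_l=\frac{n^2}2-\frac13\Big[n^3\psi'(n+1)+\frac{n(n+1)}2\Big]\ \longrightarrow\ -\frac1{18}.\tag{17}$$

*Sum rules.* Parseval's identity for $1/(z-\cos\theta)$ and for its $z$-derivative gives
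$$\sum_l(2l+1)Q_l^2=S\equiv\frac1{z^2-1},\qquad \sum_l(2l+1)Q_l'^2=\frac16S''=\frac{3z^2+1}{3(z^2-1)^3}.\tag{18}$$
The factor $1/6$ here equals the conformal coupling. This is the source of the cancellation in Theorem 1.

Write $\delta=\frac12\delta''(1)(z-1)^2+\delta_3$. Equation (14) becomes
$$t_l=-\tfrac12\delta''(1)\beta_l-(2l+1)\int\big[\delta_3Q_l'^2+(V-V_{\rm H})Q_l^2\big]dz+(2l+1)n_l .\tag{19}$$

**Lemma 2.** *Suppose $|\delta''|$, $|V_{\rm H}|$ and $1/c_*$ are at most $C$, and that $|\delta_3|\le C(z-1)^3/z$ and $|V-V_{\rm H}|\le C(z^2-1)$. Then for $l\ge2$, $|t_l|$ is bounded by a summable sequence depending only on $C$.*

*Proof.* The sum $\sum_{l\ge2}(2l+1)Q_l^2$ is at most $S$, and is $O(z^{-6})$ at infinity. With (18), this makes the majorant of the integral in (19) summable. For $n_l$, use (15) with $|\delta|\le C(z-1)^2$ and $V^2\le C'[1+(z^4-1)]$. The $\delta$ term and the $z^4-1$ term are summable for the same reason. The remaining term is a multiple of $\psi'(l+1)/\lambda^2$, which is also summable. ∎

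Every background of Sec. II satisfies these hypotheses for some $C$.

## V. Light fields: exact law and sharp bound

**Theorem 1.** *For any background satisfying the assumptions of Sec. II, as $m\to0$,*
$$\boxed{\,Y=\frac{\kappa\hat r_+}3-\frac{\rho_{\rm H}}{36}-\Big(\xi-\frac16\Big)\Big[\rho_{\rm H}(\ln\nu+1+\gamma_E)+I\Big]+\mathcal N+O(m)\,}\tag{20}$$
*where*
$$I=\int_1^\infty\frac{\rho-\rho_{\rm H}}{z^2-1}\,dz .$$
*The remainder $\mathcal N$ is independent of $m$. With $V$ taken at $m=0$, it satisfies*
$$0\le\mathcal N\le\frac1{c_*}\Big(\frac{\sqrt{11}}{12}\sup|\delta''|+\sqrt7\,\sup|V|\Big)^2 .\tag{21}$$
*It vanishes if and only if $\delta\equiv0$ and $(\xi-\frac16)\mathcal R\equiv0$.*

*Proof.* **The massless sum.** Set $m=0$, sum (19) over $l$, and define $\mathcal N=\sum(2l+1)n_l$. By (17), the first term contributes $\delta''(1)/36$, which cancels the corresponding term in (11). Since
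$$V-V_{\rm H}=(\xi-\tfrac16)(\rho-\rho_{\rm H})-\tfrac16\delta_3'',$$
the sum rules (18) turn the second term into
$$-\frac16\int(\delta_3S''-\delta_3''S)\,dz-(\xi-\tfrac16)I .$$
The first integral equals $[\delta_3S'-\delta_3'S]_1^\infty=0$. Substitution in (10) gives (20), provided that $\sum_l[t_l(m)-t_l(0)]=O(m)$.

**The mass correction.** Convexity in $m^2$ bounds this difference above by $O(m^2)$. For a lower bound, let $u_l$ be the massless mode and use the trial function $\chi u_l$, with $\chi=e^{-mb(z-1)}$. The massless equation gives $E_l[(1-\chi)u_l]=\int D\chi'^2u_l^2\,dz$. Lemma 1 then yields
$$t_l(m)-t_l(0)\ge-(2l+1)\int\big[\omega\,(u_l^2-Q_l^2)+(\omega-\nu^2)Q_l^2\big]dz,$$
where $\omega=m^2(b^2D+r^2)\chi^2$.

The massless $G$ is $O(1/z)$ at infinity, and $W$ is at most logarithmic at the source. By Parseval and Cauchy–Schwarz, $\sum(2l+1)|u_l^2-Q_l^2|$ is therefore $O((z-1)^{-1/2})$ near the horizon and $O(z^{-2})$ at infinity. Also $\omega\le Cm^2z^2\chi^2$ everywhere, and $|\omega-\nu^2|\le Cm^2(z-1)$ for $z\le2$. Both terms thus sum to $O(m)$.

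**The bound on $\mathcal N$.** Apply Minkowski's inequality to (15), and use $|\delta|\le\frac12\sup|\delta''|(z-1)^2$ together with
$$\int\frac{3z^2+1}{3(z+1)^4}dz=\frac{11}{36},\qquad \sum_l\frac{\psi'(l+1)}{\lambda^2}<\frac{2\pi^2}3+\sum_{l\ge1}\lambda^{-3}<7 .$$

**Equality.** If $\mathcal N=0$, then $u_l=Q_l$, so $(\delta Q_l')'=VQ_l$ for every $l$. The cases $l=0,1$ show that
$$\delta\,(Q_0Q_1'-Q_1Q_0')=\delta\,(Q_0^2-S)$$
is constant. It tends to zero as $z\to1$, while $Q_0^2<S$ everywhere. Hence $\delta\equiv0$, and then $V\equiv0$. The converse is immediate. ∎

*Conformal coupling.* At $\xi=1/6$ and $m=0$ the bracket in (20) drops out.

**Corollary 1.** *For a massless conformally coupled scalar,*
$$\langle\phi^2\rangle_{\rm H}+\frac{\mathcal R_{\rm H}}{288\pi^2}\ \ge\ \frac{\kappa\,\hat r_+}{24\pi^2r_+^2}.\tag{22}$$
*Equality holds exactly when the rescaled metric is RN, with squared charge of either sign.*

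For $f=h$ the right side is the Candelas–Frolov expression. The deficit in (22) is of second order in the deformation. So for $f=h$ the whole first-order response depends only on $\kappa$, $r_+$ and $\mathcal R_{\rm H}$, although $\langle\phi^2\rangle$ is a nonlocal quantity.

*Coupling dependence.* Reference [7] writes the slope as
$$\frac{d\,{\rm vp}_{\rm H}}{d\xi}=M^2\mathcal R_{\rm H}L,\qquad L=2\ln\frac{4\pi T}{me^{\gamma_E}}+c .$$
The logarithm is motivated there by the flat-space thermal expansion, and $c$ is left free. The explicit part of (20) gives
$$c=-2-2\ln(2\kappa r_+)-\frac{2I}{\rho_{\rm H}} .\tag{23}$$
The remainder $\mathcal N$ does not affect the leading order in the deformation.

At that order $z=2r-1$, and $\int_1^\infty(r^{-n}-1)\,dz/(z^2-1)=-H_n/2$, with $H_n$ the harmonic number. Therefore
$$\frac\rho{\rho_{\rm H}}=\sum_nA_nr^{-n}\quad\Longrightarrow\quad c=\sum_nA_nH_n-2 .$$

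A term $\epsilon r^{-n}$ added to $f=h=1-1/r$ gives $\rho=-(n-1)(n-2)\epsilon r^{-n}$ and changes $2\kappa/r_+$ by $(3-n)\epsilon$. By (20), it shifts the massless conformal ${\rm vp}_{\rm H}$ by $(n-4)(n-5)\epsilon/72$. For ZLMY-2 one uses instead $\hat r_+=1+\zeta^2/24+O(\zeta^4)$. Table I collects the results.

**Table I.** Light-field response. Each entry is given to leading order in the deformation.

| Geometry | $\mathcal R_{\rm H}$ | $c$ | ${\rm vp}_{\rm H}-\frac1{12}$ at $\xi=\frac16$, $m=0$ |
|---|---|---|---|
| KS | $3a^4/4$ | $1/12$ | $-a^2/24$ |
| ZLMY-1 | $-2\zeta^2$ | $7/12$ | $\zeta^2/36$ |
| ZLMY-2 | $-\zeta^2/2$ | $-13/12$ | $\zeta^2/96$ |
| BR | $-31\Omega/8$ | $19/372$ | $\Omega/144$ |
| Bardeen | $-3q^2/4$ | $-1/6$ | $q^2/96$ |

At $mr_s=0.05$ the two ZLMY entries give $L=5.42$ and $L=3.75$. These nearly reproduce the range $3.9$–$5.5$ reported in Ref. [7]. The two geometries have the same temperature, so a spread of this size arises from the radial profile of $\mathcal R$ alone.

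For KS, Ref. [7] finds excesses over the logarithm of $0.25$ and $0.16$ at $mr_s=0.1$ and $0.05$. These extrapolate linearly to $0.07$, close to $1/12$.

*Finite deformations.* For $f=h$ and $\xi=0$ we have $V=0$ at $m=0$. Equations (14) and (18) then give the sharper bound
$$\mathcal N\le\int\frac{\delta^2S''}{6D}\,dz .$$
For ZLMY-1, $\delta=4\zeta^2(r-1)^2/r^2$ and $D\ge z^2-1$, so $\mathcal N\le17\zeta^4/420$. For every $\zeta$, therefore,
$${\rm vp}_{\rm H}=\frac1{12}+\frac{\zeta^2}{36}+\frac{\zeta^2}{12}\Big(2\ln\frac1{me^{\gamma_E}}+\frac7{12}\Big)+\vartheta\,\frac{17\zeta^4}{840}+O(m),\qquad0\le\vartheta\le1 .\tag{24}$$

*Sign at finite temperature.* If $\xi<1/6$ and $\mathcal R_{\rm H}>0$, Eq. (20) is negative for sufficiently small $m$ at every temperature. The responsible logarithm is the one in (8). This applies to every KS black hole, and to every Bardeen black hole with $q>(4/5)^{3/2}$. Low temperature only brings the effect into an accessible range of masses.

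## VI. The near-extremal regime

From now on $f=h$. We consider families with $\kappa\to0$ along which $r_+$ has a positive limit and $\rho_{\rm H}$ converges. We assume that $\rho$ and $d\rho/dr$ are uniformly bounded in the exterior, and that (3) holds uniformly with $\alpha\le1-\frac12\sup\rho$. This includes RN, BR and Bardeen for $0\le\xi\le1/6$.

Set $k=1-\rho_{\rm H}/2$ and $U=\nu^2+(\xi-\frac16)\rho_{\rm H}$. With $s_l$ as in (16), define
$$\begin{aligned}Y_0&=\frac{\nu^2}2-U(1+\gamma_E+\ln\nu)+\sum_{l\ge0}t_l,\\ t_l&=(2l+1)\big[\psi(l+1)-\psi(\tfrac12+s_l)-\tfrac12\ln k\big]+U\psi'(l+1).\end{aligned}\tag{25}$$
This is the expression associated with the throat ${\rm AdS}_2\times S^2$, whose radii are $r_+/\sqrt k$ and $r_+$.

**Theorem 2.** *(a) As $\kappa\to0$, $Y-Y_0\to0$ uniformly for $m$ in any bounded interval $(0,m_1]$.*

*(b) At any temperature and mass, if $\xi=0$ and $\rho\le\rho_{\rm H}<2$ throughout the exterior, then*
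$$Y\le\frac{\kappa r_+}3+Y_0 .\tag{26}$$

*Proof.* The explicit terms of (10) and (25) differ by $\kappa r_+/3$, so only the sums need to be compared.

(a) Take any sequence along which $\kappa\to0$ and $m$ converges in $[0,m_1]$. Since $r=r_++b(z-1)$ with $b\to0$, both $\delta''=-\rho$ and $V$ tend to constants, uniformly on bounded $z$-intervals. By the continuity lemma of Appendix A, each $w_l$ tends to (16). The hypotheses of Lemma 2 hold uniformly, so dominated convergence applies to the sum. The same reasoning applies to the sum in (25), and the two limits agree.

(b) Here $\delta\ge(k-1)(z-1)^2$ and $V=m^2r^2\ge\nu^2$. The right sides are the values of $\delta$ and $V$ in the solvable case. The monotonicity of $w_l$ gives (26). ∎

*The sign of the limit.* Stability of the throat means $k>0$ and $k+4\xi\rho_{\rm H}>0$, both of which follow from (3).

**Theorem 3.** *Let $\xi\le1/6$, and let the throat be stable.*

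*(i) If $\rho_{\rm H}\le0$, then $Y_0>0$ for every $\nu>0$.*

*(ii) If $\rho_{\rm H}>0$, then $Y_0<0$ for all sufficiently small $\nu$, and $Y_0>0$ for all sufficiently large $\nu$. At $\xi=1/6$ and $\nu=0$,*
$$-\frac{\rho_{\rm H}}{36}<Y_0<0 .\tag{27}$$

*Proof.* **Reduction to conformal coupling.** For $U>0$ define
$$\bar Y_k(U)=-U\big(\tfrac12+\gamma_E+\tfrac12\ln U\big)+\sum_lt_l ,$$
which is $Y_0$ at $\xi=1/6$. Since $\ln x\le x-1$,
$$Y_0=\bar Y_k(U)+\tfrac12\big[\nu^2-U-U\ln(\nu^2/U)\big]\ge\bar Y_k(U).\tag{28}$$

**Dependence on $k$.** Let $\Phi(s)=\psi(s+\frac12)-\frac12\ln(s^2+\frac1{12})$. From (16),
$$\bar Y_k(U)-\bar Y_1(U)=\sum_l(2l+1)\big[\Phi(\sqrt{\lambda^2+U})-\Phi(s_l)\big].\tag{29}$$
With $x=s+\frac12$, the recurrence for $\psi'$ gives
$$\Phi'(s)-\Phi'(s+1)=\frac1{9x^2\,(x^4-x^2/3+1/9)}>0 .$$
Since $\Phi'\to0$ at infinity, $\Phi$ is strictly increasing. The numbers $s_l$ decrease with $k$, so (29) has the sign of $k-1$.

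**Positivity at $k=1$.** Let $p$ and $p'$ be independent random variables whose square roots have density $\pi\,{\rm sech}^2(\pi y)$ on $y>0$. Their mean is $1/12$ and their variance is $1/45$. Integrating the standard representation of $\psi$ [6, Eq. (91)] by parts, and taking its boundary value on the imaginary axis, gives for $x>0$
$$\psi(\tfrac12+\sqrt x)=\tfrac12\,\mathbb E\ln(x+p),\qquad {\rm Re}\,\psi(\tfrac12+i\sqrt x)=\tfrac12\,\mathbb E\ln|x-p'| .\tag{30}$$
At $k=1$, the first identity yields
$$\frac{dt_l}{dU}=\psi'(l+1)-\mathbb E\,\frac{\lambda}{\lambda^2+U+p}\ge0 .$$
The partial-fraction series for $\psi$ reads
$$\sum_l\Big[\frac1{l+1}-\frac\lambda{\lambda^2+x}\Big]=\gamma_E+{\rm Re}\,\psi(\tfrac12+i\sqrt x).$$
Put $X=|p-p'|$. The second identity in (30) and the symmetry $p\leftrightarrow p'$ give
$$\bar Y_1'(U)=\tfrac12\,\mathbb E\ln|U+p-p'|-\tfrac12\ln U=\tfrac14\,\mathbb E\ln\big|1-X^2/U^2\big| .$$
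Integrating from $\bar Y_1(0)=0$,
$$\bar Y_1(U)=\frac U4\,\mathbb E\,J(X/U),\qquad J(x)=(1+x)\ln(1+x)+(1-x)\ln|1-x| .\tag{31}$$
For $0<x\le1$, $J>0$ by convexity of $x\ln x$. For $x>1$, $J>0$ because $(x+1)\ln(x+1)>(x-1)\ln(x-1)$. Hence $\bar Y_1>0$.

**Conclusion.** In case (i), $k\ge1$ and $U\ge\nu^2>0$. Therefore $Y_0\ge\bar Y_k\ge\bar Y_1>0$.

In case (ii) with $\xi<1/6$, the term $-U\ln\nu$ tends to $-\infty$ as $\nu\to0$, while the other terms stay finite. With $\xi=1/6$, Eq. (29) at $U=0$ gives $\bar Y_k(0)<0$. Equations (17) and (19) give $\bar Y_k(0)=-\rho_{\rm H}/36+\mathcal N$ with $\mathcal N>0$. This proves (27), and continuity covers small $\nu$.

Finally, $J(x)/x^2$ is bounded and tends to $1$ as $x\to0$, so $\bar Y_1\sim\mathbb EX^2/(4U)=1/(90U)$ at large $U$. Inserting $\Phi(s)=-1/(180s^4)+O(s^{-6})$ in (29) gives $\bar Y_k\sim(1+k^2)/(180U)>0$. By (28), $Y_0>0$ at large $\nu$. ∎

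*Bardeen and Bonanno–Reuter.* Both have $\rho_{\rm H}>0$ at extremality. By Theorems 2 and 3, both have negative horizon polarization at small $\kappa$ and $m$ even when $\xi=1/6$. At $\nu=0$ the series gives $Y_0\simeq-0.0161$ for Bardeen and $Y_0\simeq-0.0043$ for BR.

This does not conflict with the data of Ref. [7]. For the Bardeen point at $\nu=0.1$ and $\beta/r_s=218$, that work finds $Y\simeq+0.002$ at conformal coupling. The limit at this mass is $Y_0\simeq-0.003$. The difference is comparable to the thermal term $\kappa r_+/3\simeq0.005$.

At minimal coupling, (26) applies to Bardeen whenever $\rho_{\rm H}\ge0$, by the formula for $\rho$ in Sec. II. At the same point it gives an upper bound of about $-0.048$, consistent with the reported $Y\simeq-0.081$.

*The role of the core.* Theorem 3 depends on the geometry only through $\rho_{\rm H}$. Two examples separate this quantity from regularity of the core.

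- The Hayward metric [16], $f=1-r^2/(r^3+\ell^2)$, has a de Sitter core. With $t=3\ell^2/(r^3+\ell^2)$, it has $\rho=2(1-f)t(t-1)\in[-\frac12,0]$, and $\rho_{\rm H}=0$ at extremality (see also Ref. [17]). Its limit equals the RN one and is positive for every $m>0$.
- The metric $f=1-1/r+\epsilon r^{-4/3}$ is singular at the origin. It has $\rho=\frac29\epsilon r^{-4/3}$, and $\rho_{\rm H}=2/3$ at extremality. Its limit equals the Bardeen one and changes sign.

A regular core is thus neither sufficient nor necessary for the sign change.

*Comparison with the Tomimatsu–Koyama peak.* For RN the limit is $\bar Y_1(\nu^2)$. TK estimated a peak of $0.0424$ at $\nu\simeq0.38$, by numerically evaluating an integral representation. The estimates in Appendix B give instead
$$0.0327<\bar Y_1(0.38^2)<0.0329,\qquad 0.0328<\max_{\nu\le1/2}\bar Y_1(\nu^2)<0.0332 .\tag{32}$$
By (26), every RN black hole satisfies $Y<0.0332+\kappa r_+/3$ for $\nu\le1/2$. The TK height is therefore not approached, and the saturation near $0.032$ suggested in Ref. [7] is close to the true value. Our limiting modes agree with those of TK, so the discrepancy arises in their subsequent summation or its evaluation. We have not located it further.

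## VII. Conclusions

The horizon polarization of a light scalar is the sum of a temperature term, a local curvature term, one explicit integral proportional to $\xi-1/6$, and a nonnegative quadratic remainder. This accounts for both the approximate universality found in Ref. [7] and the size of the departures from it. It also yields the sharp bound (22). In the extremal limit with $g_{tt}g_{rr}=-1$ and $\xi\le1/6$, a positive horizon Ricci scalar is exactly the condition for a sign change as the mass varies.

These results concern the horizon only. At intermediate mass and temperature we obtain the convergent series (10) and the bound (26), but no closed form. We have not proved that the zero in Theorem 3(ii) is unique, or that the RN polarization is positive for all masses at nonzero temperature. It would also be interesting to know whether (22) has an analogue without spherical symmetry.

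## Appendix A: Continuity of the horizon data

**Lemma 3.** *Let $(\delta_j,V_j)$ satisfy (12) with a common $c_*$. Suppose that $\delta_j''\to\delta''$ and $V_j\to V$ uniformly on bounded intervals, with $\delta''$ and $V$ bounded. Then $w_l^{(j)}\to w_l$ for each $l$.*

*Proof.* Fix a compactly supported smooth cutoff $\chi$ equal to $1$ near $z=1$. Write $\tilde u=\chi Q_l$ and $u_l^{(j)}=\tilde u+\varphi_j$, and define
$$e_j[\varphi]=-B_j[\tilde u,\varphi]-\langle\tilde u-Q_l,\varphi\rangle_l .$$
By Lemma 1, with $E_l^{(j)}$ regarded as a bilinear form,
$$E_l^{(j)}[\varphi_j,\cdot\,]=e_j[\,\cdot\,],\qquad w_l^{(j)}=\mathcal F_l^{(j)}[\tilde u]+e_j[\varphi_j].$$
Since $\tilde u$ has compact support, $\mathcal F_l^{(j)}[\tilde u]$ converges, and $e_j$ converges in the dual norm of $\mathcal H$. By (12), $\varphi_j$ is bounded in $\mathcal H$.

Any weak limit point solves the limiting equation against compactly supported test functions. The limiting form is bounded and coercive on $\mathcal H$, so that solution is unique. Hence $\varphi_j$ converges weakly, and $e_j[\varphi_j]$ converges to the corresponding limit. ∎

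## Appendix B: Evaluation of the series

All decimal values of $Y_0$ in this paper come from the first few terms of (25) and estimates of the tail. No field equation was integrated numerically.

For extremal Bardeen at $\xi=1/6$ and $\nu=0$, the first terms are
$$t_0=-0.01408,\qquad t_1=-0.00138,\qquad t_2=-0.00035 .$$
The tail behaves as $t_l\simeq-(1-k^2)/(90\lambda^3)$ and contributes about $-0.0003$.

For RN, Eq. (30) gives $t_l=\lambda\,\mathbb E[x-\ln(1+x)]$, with $x=U/(\lambda^2+p)$. Elementary bounds on the logarithm and Jensen's inequality yield
$$\frac{\lambda U^2}{2(\lambda^2+U+\frac1{12})^2}\le t_l\le\frac{U^2}{2\lambda^3},\qquad \frac{\lambda U}{(\lambda^2+U+\frac1{12})^2}\le\frac{dt_l}{dU}\le\frac U{\lambda^3}.$$
Using $\sum_{l\ge2}\lambda^{-3}=0.118102$, we find:

| $\nu$ | $-\nu^2(\frac12+\gamma_E+\ln\nu)$ | $t_0$ | $t_1$ | $\sum_{l\ge2}t_l$ |
|---|---|---|---|---|
| $0.36$ | $-0.007201$ | $0.036861$ | $0.002251$ | $0.00092$–$0.00100$ |
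| $0.38$ | $-0.015831$ | $0.044631$ | $0.002784$ | $0.00114$–$0.00124$ |

The second row proves the first statement of (32). The first row gives $0.03283<\bar Y_1<0.03292$ at $\nu=0.36$.

At that point, $\bar Y_1'$ is the sum of $-0.55556$ from the explicit term, $0.50564$ from $l=0$, $0.03412$ from $l=1$, and a tail between $0.0143$ and $0.0154$. Hence $|\bar Y_1'|<0.002$.

It remains to show concavity. We have
$$U\,\bar Y_1''(U)=-\frac12+\sum_l\lambda\,\mathbb E\frac{U}{(\lambda^2+p+U)^2},$$
and every summand increases with $U$ for $U\le1/4$. At $U=1/4$ the $l=0$ term is below $1.617/4$, and the others total less than $0.359/4$. The sum is below $1/2$, so $\bar Y_1$ is concave on $(0,1/4]$. It therefore lies below its tangent at $\nu=0.36$, which proves the second statement of (32).
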